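\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Complex Hadamard matrices in 3-class schemes]{Complex Hadamard Matrices\\
in Symmetric 3-Class Association Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{association scheme, complex Hadamard matrix, type-II matrix}
\subjclass[2020]{05E30, 05B20}

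\begin{abstract}
Ikuta and Munemasa found all type-II matrices in the Bose--Mesner algebras
of a one-parameter family of symmetric 3-class association schemes.
We treat every symmetric 3-class scheme. The type-II matrices that do not
come from a fusion scheme are parametrized by the common points of two
explicit plane cubics. We prove that a complex Hadamard matrix exists in the
algebra if and only if a system of linear equations has a positive
semidefinite solution, and that this is false for 4-class schemes.
For imprimitive 3-class schemes we give the complete list: three infinite
families of parameters and three small direct products.
\end{abstract}
\maketitle

\section{Introduction}
Let $W$ be a complex matrix of order $n$ with no zero entry, and let $W^{(-)}$
be obtained by inverting each entry. We call $W$ a \emph{type-II matrix} if
$W{W^{(-)}}^\top=nI$, and a \emph{complex Hadamard matrix} if in addition its
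entries lie on the unit circle.

The search for such matrices in Bose--Mesner algebras goes back to Goethals
and Seidel \cite{GS}, who considered real Hadamard matrices and strongly
regular graphs. For strongly regular graphs, the type-II matrices were
determined by Chan and Godsil \cite{CG}, and the complex Hadamard matrices by
Chan \cite{Chan}. Nonsymmetric 3-class schemes were settled, for complex
Hadamard matrices, by Ikuta and Munemasa \cite{IM2}. For symmetric 3-class
schemes, the results known to us concern special families: antipodal covers of
complete graphs \cite{CG,Chan}, cyclotomic schemes of prime order \cite{BH},
and the schemes on $q^2-1$ points with first eigenmatrix
\begin{equation}\label{PIM}
\begin{bmatrix}
1&q^2/2-q&q^2/2&q-2\\
1&q/2&-q/2&-1\\
1&1-q/2&-q/2&q-2\\
1&-q/2&q/2&-1
\end{bmatrix}.
\end{equation}
The main theorem of Ikuta and Munemasa \cite[Theorem~2]{IM} lists the type-II
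matrices for \eqref{PIM} in six cases (i)--(vi). By \cite[Corollary~1]{IM},
the complex Hadamard matrices are those in (iii), (iv), (v), and those in (vi)
in which the positive square root of $(17q-1)(q-1)$ is taken.
The purpose of this paper is to remove the assumption on the eigenmatrix.

Section~\ref{sec:2} contains the facts about cubic forms on a plane that we
need. In Section~\ref{sec:3}, we describe the type-II matrices of an arbitrary
symmetric 3-class scheme by means of two plane cubics
(Theorem~\ref{thm:II}). In Section~\ref{sec:4}, we give a necessary and
sufficient condition for the existence of a complex Hadamard matrix
(Theorem~\ref{thm:gram}). The entries $w_j$ of such a matrix satisfy linear
equations in the numbers $w_i/w_j+w_j/w_i$, as observed in \cite{IM}, and
these numbers form a positive semidefinite matrix of rank at most $2$.
We show that the rank condition can be dropped, so that existence becomes a
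convex problem, and that it cannot be dropped for four classes.
For two classes, a criterion of this kind appears in Kang
\cite[Lemma~7.1]{Kang}. In Section~\ref{sec:5}, we determine the imprimitive
3-class schemes that admit a complex Hadamard matrix, together with the
matrices (Theorem~\ref{thm:imp}). Apart from schemes of Latin square type and
three direct products, only \eqref{PIM} yields complex Hadamard matrices that
do not come from a strongly regular graph. For primitive schemes our answer is
the criterion of Theorem~\ref{thm:gram}; we do not have a list of parameters.

None of the proofs uses a computer. See \cite{BCN,vD} for background on
association schemes.

\section{Cubic forms on a plane}\label{sec:2}
Let $V$ be an oriented Euclidean plane with positively oriented orthonormal
basis $e_1,e_2$. Write $\ip ab$ for the inner product and $[a,b]$ for the
determinant. Bilinear maps on $V$ are extended bilinearly to $V_\C=V\otimes\C$.
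We call a bilinear map $T\colon V\times V\to V$ \emph{symmetric} if
$\ip{T(a,b)}{c}$ is symmetric in $a,b,c$. In coordinates,
\[
T(e_1,e_1)=(t_0,t_1),\quad T(e_1,e_2)=(t_1,t_2),\quad T(e_2,e_2)=(t_2,t_3).
\]
Set $c_T(a)=[a,T(a,a)]$ and $\gamma(T)=t_0t_2+t_1t_3-t_1^2-t_2^2$. Then
\begin{equation}\label{gamma}
\ip{T(a,a)}{T(b,b)}-\ip{T(a,b)}{T(a,b)}=\gamma(T)[a,b]^2,
\end{equation}
so $\gamma(T)$ is independent of the basis.

\begin{lem}\label{lem:id}
Let $a,b\in V_\C$ with $[a,b]\neq0$, and define $\zeta,\zeta'\in\C$ by
$\zeta b+\zeta'a+T(a,b)=0$. Then
\[
\zeta\zeta'=\gamma(T)\ip ab-\frac{c_T(a)c_T(b)}{[a,b]^2}.
\]
\end{lem}
\begin{proof}
Since $[a,T(a,b)]=-\zeta[a,b]$ and $[b,T(a,b)]=\zeta'[a,b]$, we must show
\[
[a,T(a,b)]\,[b,T(a,b)]=c_T(a)c_T(b)-\gamma(T)\ip ab[a,b]^2.
\]
Both sides are polynomials, homogeneous in $a$, so we may assume that $a$ is a
real unit vector, and then that $a=e_1$. For $b=(x,y)$, the left-hand side is
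$(t_1x+t_2y)(t_1x^2+(t_2-t_0)xy-t_1y^2)$, while $c_T(a)=t_1$ and
\[
c_T(b)=t_1x^3+(2t_2-t_0)x^2y+(t_3-2t_1)xy^2-t_2y^3.
\]
Hence the left-hand side minus $c_T(a)c_T(b)$ equals $-\gamma(T)xy^2$.
\end{proof}

Let $\cD$ be the set of positive semidefinite real symmetric matrices of order
$2$ and trace $1$. It is a closed disk, and its interior $\cD^\circ$ consists
of the positive definite ones. For a symmetric matrix $S$ put
$T(S)=\sum_{i,j}S_{ij}T(e_i,e_j)$, and for $S\in\cD^\circ$ put
\[
F_T(S)=\tfrac14T(S)^\top S^{-1}T(S)\geq0.
\]
We identify the upper half-plane with $\cD^\circ$ by the homeomorphism
\[
z\mapsto S_z=\frac{1}{1+|z|^2}
\begin{bmatrix}|z|^2&\re z\\ \re z&1\end{bmatrix}.
\]

\begin{lem}\label{lem:F}
We have
\begin{equation}\label{F}
F_T(S_z)=\gamma(T)+\frac{|c_T(ze_1+e_2)|^2}{4(1+|z|^2)(\im z)^2}.
\end{equation}
If $\gamma(T)<0$, then $F_T$ vanishes at each of its local minima in
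$\cD^\circ$.
\end{lem}
\begin{proof}
Let $a=ze_1+e_2$, $N=1+|z|^2$, and let $B$ have columns $\re a$ and $\im a$.
Then $S_z=BB^\top/N$ and $T(S_z)=T(a,\bar a)/N$. As $T(a,\bar a)$ is real,
\[
T(a,\bar a)=-\zeta\bar a-\bar\zeta a=-2B(\re\zeta,\im\zeta)^\top
\]
for some $\zeta\in\C$. Thus $F_T(S_z)=|\zeta|^2/N$, and \eqref{F} follows from
Lemma~\ref{lem:id}.

Let $S$ be a local minimum, let $v=\frac12S^{-1}T(S)$, and let $T_v$ be the
symmetric matrix of $T(v,\cdot)$. The derivative of $F_T$ at $S$ in a direction
$H$ of trace $0$ is $\tr H(T_v-vv^\top)$. Hence $T_v-vv^\top=\lambda I$, where
\[
\lambda=\tr S(T_v-vv^\top)=\ip{v}{T(S)}-v^\top Sv=F_T(S)\geq0.
\]
If $v\ne0$, take $e_1=v/|v|$. Then $t_1=0$, $t_2=\lambda/|v|$ and
$t_0-t_2=|v|$, so $\gamma(T)=\lambda\geq0$. Therefore $\gamma(T)<0$ forces
$v=0$, and so $F_T(S)=0$.
\end{proof}

\begin{prop}\label{prop:oval}
Let $T_+,T_-$ be symmetric with $\gamma(T_+)=\gamma(T_-)=\gamma$, and let
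$\rho>0$. Assume that $\gamma<0$ or $\gamma=\rho$. Put
\[
N_\pm(S)=\begin{bmatrix}\rho&-\frac12T_\pm(S)^\top\\
-\frac12T_\pm(S)&S\end{bmatrix},
\]
and let $K$ be the set of $S\in\cD$ for which $N_+(S)$ and $N_-(S)$ are both
positive semidefinite. If $K\neq\emptyset$, then $N_+(S)$ and $N_-(S)$ are both
singular for some $S\in K$.
\end{prop}
\begin{proof}
The set $K$ is compact and convex. A singular $S\in K$ has the required
property, so assume $K\subset\cD^\circ$. Write $F_\pm=F_{T_\pm}$. On
$\cD^\circ$ we have $\det N_\pm(S)=(\rho-F_\pm(S))\det S$, and $K$ is defined
by $F_+\leq\rho$, $F_-\leq\rho$. We need a point with $F_+=F_-=\rho$.
If $\gamma=\rho$, every point of $K$ will do, by \eqref{F}.

Suppose that $\gamma<0$ and that there is no such point. The boundary
$\partial K$ of $K$ in $\cD^\circ$ is connected, and it is the disjoint union of
its closed subsets $\{F_+=\rho\}$ and $\{F_-=\rho\}$. So we may assume
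\[
F_-<F_+=\rho\quad\text{on }\partial K.
\]
Let $S_0$ minimize $F_+$ on $K$. Either $S_0$ is interior to $K$ or
$F_-(S_0)<\rho$. In both cases, a point near $S_0$ with a smaller value of
$F_+$ would lie in $K$. Thus $S_0$ is a local minimum of $F_+$ in $\cD^\circ$,
and Lemma~\ref{lem:F} gives $F_+(S_0)=0\leq F_-(S_0)$.

Since $F_+-\gamma>0$, \eqref{F} shows that
$\phi(z)=c_{T_-}(ze_1+e_2)/c_{T_+}(ze_1+e_2)$ is holomorphic on the upper
half-plane, and that
\[
|\phi|^2=\frac{F_--\gamma}{F_+-\gamma}.
\]
Hence $|\phi|<1$ on $\partial K$, whereas $|\phi|\geq1$ at $S_0\in K$. This
contradicts the maximum modulus principle.
\end{proof}

\section{Type-II matrices in a 3-class scheme}\label{sec:3}
From now on, $\cA$ is the Bose--Mesner algebra of a symmetric 3-class scheme on
$n$ points, with adjacency matrices $A_0=I,A_1,A_2,A_3$, valencies $k_j$,
intersection numbers $p_{ij}^h$ and first eigenmatrix $P$. We assume $n>4$.
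(The only such scheme with $n=4$ contains the Hadamard matrix $J-2I$.)
For $W=\sum_jw_jA_j\in\cA$, the eigenvalues of $W$ are
$\beta_i=\sum_jP_{i,j}w_j$ $(0\le i\le 3)$. Set
\[
\nu=n-1,\qquad p=p_{12}^3,\qquad \mu=\frac{\nu^2p}{k_1k_2}.
\]

Let $V$ be the plane of real matrices $M\in\cA$ with $\tr M=0$ and $MJ=0$,
with the inner product $\ip MN=\tr(MN)/(n\nu)$ and either orientation.
Let $\pi\colon\cA\to V_\C$ be the projection with kernel spanned by $I$ and
$J$. It is orthogonal for the trace form, so
\[
T_\circ(M,N)=\pi(M\circ N),\qquad T_\bullet(M,N)=\frac{1}{\sqrt n}\,\pi(MN)
\]
are symmetric maps; here $\circ$ is the entrywise product. Comparing traces
and row sums, we find
\begin{equation}\label{prod}
\begin{aligned}
M\circ N&=\ip MN(J-I)+T_\circ(M,N),\\
MN&=\ip MN(nI-J)+\sqrt n\,T_\bullet(M,N).
\end{aligned}
\end{equation}
As $n>4$, there are $\alpha_+>\alpha_->0$ with $\alpha_+^2+\alpha_-^2=1$ and
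$\alpha_+\alpha_-=1/\sqrt n$. Define
\[
T_\pm=\alpha_\pm T_\bullet+\alpha_\mp T_\circ.
\]

\begin{lem}\label{lem:gamma}
$\gamma(T_+)=\gamma(T_-)=(1-\mu)/n$.
\end{lem}
\begin{proof}
Let $a,b$ be a basis of $V$. Substituting \eqref{prod} into
$\tr((a\circ a)(b\circ b))=\tr((a\circ b)^2)$ and $\tr(a^2b^2)=\tr((ab)^2)$,
and using \eqref{gamma}, we get $\gamma(T_\circ)=\gamma(T_\bullet)=-1$. Hence
\begin{equation}\label{mix}
\gamma(T_\pm)[a,b]^2=-[a,b]^2+\Theta/\sqrt n,
\end{equation}
where
\begin{align*}
\Theta&=\ip{T_\circ(a,a)}{T_\bullet(b,b)}+\ip{T_\circ(b,b)}{T_\bullet(a,a)}\\
&\quad-2\ip{T_\circ(a,b)}{T_\bullet(a,b)}.
\end{align*}
Since $\tr((J-I)(nI-J))=-n\nu$, \eqref{prod} also gives
\[
\Delta:=\tr\bigl((a\circ a)b^2+(b\circ b)a^2-2(a\circ b)ab\bigr)
=n^{3/2}\nu\,\Theta-2n\nu[a,b]^2.
\]
Now put $\hat A_j=A_j/k_j$, $\Pi=k_1k_2k_3$, $t=k_3p$, and choose
$a=\hat A_1-\hat A_3$, $b=\hat A_2-\hat A_3$. Then $[a,b]^2=1/(\nu\Pi)$ and
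\[
\Delta=\sum_{j=1}^3\frac{1}{k_j}\tr\bigl(\hat A_j(\hat A_h-\hat A_i)^2\bigr),
\qquad\{h,i,j\}=\{1,2,3\}.
\]
We have $\tr(A_1A_2A_3)=nt$, and
$\tr(A_hA_j^2)+\tr(A_h^2A_j)=n(k_hk_j-t)$ for $1\le h<j\le3$. Therefore
\[
\frac{\Delta}{n}=\sum_{h<j}\frac{k_hk_j-t}{k_h^2k_j^2}
-\sum_{j}\frac{2t}{\Pi k_j}
=\frac{\nu}{\Pi}-\frac{t\nu^2}{\Pi^2}=\nu(\nu-\mu)[a,b]^2.
\]
Thus $\Theta=(n+1-\mu)[a,b]^2/\sqrt n$, and the claim follows from \eqref{mix}.
\end{proof}

Write $W\in\cA$ as
\[
W=\sqrt n\,xI+yJ+M,\qquad M=M_1e_1+M_2e_2\in V_\C,
\]
and set $\zeta_\pm=\alpha_\pm x+\alpha_\mp y$. Then
$\zeta_+,\zeta_-,M_1,M_2$ are linear coordinates on $\cA$, with real
coefficients in terms of the $w_j$.

\begin{lem}\label{lem:span}
The quadratic forms
\begin{equation}\label{formsA}
w_j^2-w_0^2\quad(1\le j\le3),\qquad \beta_i^2-nw_0^2\quad(0\leq i\leq3)
\end{equation}
span the same real vector space as the components of
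\begin{equation}\label{formsB}
2\zeta_\pm M+T_\pm(M,M),\qquad n\zeta_\pm^2-\ip MM.
\end{equation}
\end{lem}
\begin{proof}
Put $s=\ip MM$. We have
\[
\pi(W\circ W)=2yM+T_\circ(M,M),\qquad
\pi(W^2)/\sqrt n=2xM+T_\bullet(M,M).
\]
The components of these two vectors span the same space $U$ as the differences
$w_i^2-w_j^2$ and $\beta_i^2-\beta_j^2$ $(1\le i,j\le3)$. The components of
$2\zeta_\pm M+T_\pm(M,M)$ also span $U$, because $\alpha_+^2\ne\alpha_-^2$.
By \eqref{prod}, $w_j^2\equiv y^2+s$ and $\beta_j^2/n\equiv x^2+s$ modulo $U$
for $j\geq1$. Moreover $w_0=\sqrt n\,x+y$ and $\beta_0/\sqrt n=x+\sqrt n\,y$.
So, modulo $U$, the forms \eqref{formsA} span the same space as
\[
Q_1=nx^2+2\sqrt n\,xy-s,\qquad Q_2=ny^2+2\sqrt n\,xy-s.
\]
Finally, $n\zeta_\pm^2-s=\alpha_\pm^2Q_1+\alpha_\mp^2Q_2$.
\end{proof}

Let $\one=(1,1,1)^\top$, $\tilde P=(P_{i,j})_{1\le i,j\le3}$ and
$D=\det(P_{i,j})_{1\le i\le3,\,0\le j\le2}$. Define
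\[
f(z)=z(1-z),\qquad
g(z)=\frac1D\prod_{1\le i<j\le3}
\bigl((P_{j,1}-P_{i,1})z+P_{j,2}-P_{i,2}\bigr),
\]
\[
L(z,z')=k_1k_2(z-1)(z'-1)+k_1k_3zz'+k_2k_3.
\]
We have $D\neq0$, since a nonzero matrix in $V$ cannot have
$\beta_1=\beta_2=\beta_3$.

\begin{thm}\label{thm:II}
Let $W=\sum_jw_jA_j$, where $w_1,w_2,w_3$ are nonzero.
\begin{enumerate}
\item[(i)] If two of $w_1,w_2,w_3$ are equal and $W$ is a type-II matrix, then
$W$ lies in the Bose--Mesner algebra of a fusion scheme with at most two
classes.
\item[(ii)] Suppose that $w_1,w_2,w_3$ are distinct, and scale $W$ so that
$w_1=1$. Then $W$ is a type-II matrix if and only if
\begin{equation}\label{wz}
w_2=\frac{z'}{z},\qquad w_3=\frac{z'-1}{z-1},\qquad
w_0=-\frac{\det(\one,v,v\circ v')}{\det(\one,v,v')},
\end{equation}
where $v=\tilde P(1,w_2,w_3)^\top$, $v'=\tilde P(1,w_2^{-1},w_3^{-1})^\top$,
and $z,z'$ are distinct elements of $\C\setminus\{0,1\}$ satisfying
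\begin{gather}
g(z)g(z')=nf(z)f(z'),\label{E1}\\
\begin{split}
nf(z)f(z')&+f(z)g(z')+g(z)f(z')\\
&+\frac{p}{k_1k_2}L(z,z')(z-z')^2=0.
\end{split}\label{E2}
\end{gather}
The pair $(z,z')$ is determined by $W$, and $W$ is a complex Hadamard matrix if
and only if $z'=\bar z$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $W'=w_0'I+\sum_{j\geq1}w_j^{-1}A_j$, and denote its coordinates by primes.
Then $W$ is a type-II matrix if and only if, for some $w_0'$, the polarizations
of \eqref{formsA} vanish at $(W,W')$. By Lemma~\ref{lem:span}, this means
\begin{gather}
yM'+y'M+T_\circ(M,M')=0,\qquad xM'+x'M+T_\bullet(M,M')=0,\label{pol1}\\
n\zeta_\pm\zeta_\pm'=\ip M{M'}.\label{pol2}
\end{gather}

(i) We may assume $w_1=w_2\neq w_3$. Then $M$ and $M'$ are nonzero multiples of
$N=\pi(A_3)$, and \eqref{pol1} gives $\pi(N^2)\in\C N$. So the span of
$I,J,A_3$, which contains $W$, is closed under multiplication.

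(ii) The first two equations of \eqref{wz} hold for exactly one pair of
distinct $z,z'\in\C\setminus\{0,1\}$, namely
\[
z=\frac{w_1-w_3}{w_2-w_3},\qquad
z'=\frac{w_1^{-1}-w_3^{-1}}{w_2^{-1}-w_3^{-1}}.
\]
Thus $M$ and $M'$ are nonzero multiples of $M(z)$ and $M(z')$, where
$M(z)=\pi(zA_1+A_2)$. Let $\kappa=[\pi(A_1),\pi(A_2)]$. For any two matrices in
$\cA$, with coefficients $u_j,u_j'$ and eigenvalues $\lambda_i,\lambda_i'$, the
determinant of their projections to $V_\C$ is
\begin{equation}\label{dets}
\kappa\det(\one,u,u')=\frac{\kappa}{D}\det(\one,\lambda,\lambda'),
\end{equation}
where the indices run over $1,2,3$. Indeed, all three expressions are
alternating forms on $\cA/\ker\pi$ that agree at $(A_1,A_2)$. Consequently
\begin{gather*}
c_{T_\circ}(M(z))=\kappa f(z),\qquad c_{T_\bullet}(M(z))=\kappa g(z)/\sqrt n,\\
[M(z),M(z')]=\kappa(z-z'),\qquad \ip{M(z)}{M(z')}=L(z,z')/\nu^2.
\end{gather*}

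The first equation of \eqref{pol1} holds by the definition of $W'$. The second
says that $\beta_1\beta_1'=\beta_2\beta_2'=\beta_3\beta_3'$, that is,
$v\circ v'+w_0v'+w_0'v\in\C\one$. Since $\det(\one,v,v')\neq0$ by \eqref{dets},
this has a unique solution $(w_0,w_0')$, and $w_0$ is as in \eqref{wz}. For this
solution $\zeta_\pm M'+\zeta_\pm'M+T_\pm(M,M')=0$. By Lemmas~\ref{lem:id} and
\ref{lem:gamma}, \eqref{pol2} becomes
\[
n\,c_{T_\pm}(M)c_{T_\pm}(M')+\mu\ip M{M'}[M,M']^2=0,
\]
or equivalently,
\begin{multline*}
\alpha_\pm^2g(z)g(z')+\alpha_\mp^2nf(z)f(z')+f(z)g(z')+g(z)f(z')\\
+\frac{p}{k_1k_2}L(z,z')(z-z')^2=0.
\end{multline*}
These two equations are equivalent to \eqref{E1} and \eqref{E2}.

Finally, $|w_2|=|w_3|=1$ if and only if $z'=\bar z$. In this case $v'=\bar v$,
so $w_0'=\bar w_0$ by uniqueness, and $|w_0|^2=w_0w_0'=1$.
\end{proof}

The matrices in (i) are those determined in \cite{CG}. Equations \eqref{E1} and
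\eqref{E2} are symmetric in $z,z'$ and of degree at most $3$ in each, so they
have total degree at most $3$ in $z+z'$ and $zz'$. B\'ezout's theorem gives the
following.

\begin{cor}
Up to scalars, the number of type-II matrices in $\cA$ with $w_1,w_2,w_3$
distinct is either infinite or at most $18$.
\end{cor}

That two cubics should appear is predicted by Cayley's theorem on the
projection of a quartic symmetroid from a node of rank $2$; see
\cite[Theorem~1.2]{ORSV}. Here the node comes from the type-II matrices spanned
by $I$ and $J$.

\begin{exa}
For \eqref{PIM} we have $g(z)=(q-z)f(z)$ and $p=q^2/4$. With $s=z+z'$,
\eqref{E1} becomes $zz'=qs-1$, and then \eqref{E2} becomes
\[
(qs-2)\bigl(q(q-3)s^2+(6q+2)s-8\bigr)=0.
\]
The first factor gives case (v) of \cite[Theorem~2]{IM}. The second has
discriminant $4(17q-1)(q-1)$ and gives case (vi). Cases (i)--(iv) come from
fusion schemes.
\end{exa}

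\section{Existence of complex Hadamard matrices}\label{sec:4}

\begin{thm}\label{thm:gram}
For a symmetric $3$-class association scheme, the following are equivalent.
\begin{enumerate}
\item[(i)] The Bose--Mesner algebra contains a complex Hadamard matrix.
\item[(ii)] There is a positive semidefinite real symmetric matrix $G$ with
\[
G_{jj}=1,\qquad (PGP^\top)_{jj}=n\qquad\text{for all $j$.}
\]
\item[(iii)] Whenever $a_j,b_j$ are real and $\diag(a_j)-P^\top\diag(b_j)P$ is
positive semidefinite, we have $\sum_ja_j\geq n\sum_jb_j$.
\end{enumerate}
\end{thm}
\begin{proof}
If $W$ is a complex Hadamard matrix, then $G=(\re w_i\bar w_j)$ satisfies (ii).
As $G$ runs over the positive semidefinite matrices, the pairs formed by the
diagonals of $G$ and $PGP^\top$ fill a convex cone in $\R^8$. This cone is
closed, because the diagonal of $G$ bounds $G$. So (ii) and (iii) are equivalent
by separation.

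Assume (ii). Then $G$ is the Gram matrix of vectors
$\omega_0,\dots,\omega_3\in\R^4$. To a real linear form
$\phi=\sum_j\phi_jw_j$ we attach the vector $\tilde\phi=\sum_j\phi_j\omega_j$.
The linear functional $\phi\psi\mapsto\tilde\phi\cdot\tilde\psi$ on quadratic
forms annihilates \eqref{formsA}, and hence \eqref{formsB}. So, if $S$ is the
Gram matrix of $\tilde M_1,\tilde M_2$, then that of
$\tilde\zeta_\pm,\tilde M_1,\tilde M_2$ is
\[
\begin{bmatrix}\frac1n\tr S&-\frac12T_\pm(S)^\top\\
-\frac12T_\pm(S)&S\end{bmatrix}.
\]
We have $S\neq0$, since otherwise all the $\omega_j$ would vanish. Therefore
$S/\tr S$ lies in the set $K$ of Proposition~\ref{prop:oval} with $\rho=1/n$.

The hypothesis of that proposition follows from Lemma~\ref{lem:gamma}, because
$p$ is a nonnegative integer: if $p=0$ then $\gamma=\rho$, and if $p\geq1$ then
$\mu>1$ and $\gamma<0$. Thus there is $S\in K$ such that $N_+(S)$ and $N_-(S)$
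are Gram matrices of triples $(\zeta_+,M_1,M_2)$ and $(\zeta_-,M_1',M_2')$ in
the Euclidean plane $\C$. The pairs $(M_1,M_2)$ and $(M_1',M_2')$ have the same
Gram matrix, so after applying an orthogonal transformation to the second
triple we may assume that they coincide. Let $W\ne0$ be the element of $\cA$
with coordinates $\zeta_+,\zeta_-,M_1,M_2$. The functional
$\phi\psi\mapsto\re\bigl(\phi(W)\overline{\psi(W)}\bigr)$ annihilates
\eqref{formsB}, and hence \eqref{formsA}. This says that $|w_j|=|w_0|$ and
$|\beta_i|^2=n|w_0|^2$ for all $i,j$. So $W/w_0$ is a complex Hadamard matrix.
\end{proof}

\begin{rem}
Regarding the $\omega_j$ as quaternions, (ii) says that
$\sum_j\omega_jA_j$ is a quaternionic Hadamard matrix. Thus a symmetric 3-class
scheme carries a quaternionic Hadamard matrix only if it carries a complex one.
The general rank bound of Barvinok \cite{Bar} yields a solution of rank at most
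$2$ when there are at most six equations, whereas (ii) has seven after the
trace relation is removed.
\end{rem}

A scheme is \emph{pseudocyclic} if its nontrivial multiplicities are equal.
Its nontrivial valencies are then equal as well \cite[Proposition~2.2.7]{BCN}.
For cyclotomic schemes of prime order, the next result is due to Bj\"orck and
Haagerup \cite{BH}.

\begin{cor}
The Bose--Mesner algebra of every pseudocyclic symmetric $3$-class scheme
contains a complex Hadamard matrix.
\end{cor}
\begin{proof}
Equality of the valencies makes $e_1\circ e_1+e_2\circ e_2$ a multiple of
$J-I$, and equality of the multiplicities makes $e_1^2+e_2^2$ a multiple of
$nI-J$. So $T_\pm(S)=0$ for $S=\diag(\frac12,\frac12)$, and $S\in K$. Now apply
the last paragraph of the proof of Theorem~\ref{thm:gram}.
\end{proof}

The number of classes in Theorem~\ref{thm:gram} cannot be increased.

\begin{prop}
There are infinitely many symmetric $4$-class association schemes that satisfy
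{\rm(ii)} but not {\rm(i)} of Theorem~{\rm\ref{thm:gram}}.
\end{prop}
\begin{proof}
Let $Q(x)=x_1x_2+\dots+x_{2s-1}x_{2s}$ on $\F_7^{2s}$. Classify the pairs of
distinct points $x,y$ by the value of $Q(x-y)$ up to sign. By Witt's theorem,
these classes are the orbitals of the group generated by the translations and
the linear maps that send $Q$ to $\pm Q$. So they form a symmetric 4-class
scheme, with $\sqrt n=7^s$.

Let $\psi$ be a nontrivial additive character of $\F_7$. For an even function
$h$ on $\F_7$, put
\[
\hat h(t)=\sum_yh(y)\psi(-ty),\qquad
h^*(y)=\frac17\sum_{t\neq0}\hat h(t)\psi(-y/t).
\]
Since $\sum_x\psi(tQ(x)+\xi\cdot x)=7^s\psi(-Q(\xi)/t)$ for $t\ne0$, the
eigenvalues of the matrix $(h(Q(x-y)))$ are
\begin{equation}\label{eig}
7^sh^*(Q(\xi))+7^{2s-1}\hat h(0)\delta_{\xi,0}\qquad(\xi\in\F_7^{2s}).
\end{equation}
Let $\chi$ be a cubic character of $\F_7$, with $\chi(0)=0$ and Gauss sum
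$\Gamma$, and put $\lambda=\Gamma^2/7$. Then $|\lambda|=1$. Also
$\lambda^3\neq1$, because $\Gamma^3$ lies in $\mathbb{Q}(\sqrt{-3})$ and
$\sqrt7$ does not. Let $h_0$ take the value $-6$ at $0$ and $1$ elsewhere. The
even functions with $\hat h(0)=0$, and their transforms, are
\[
h=uh_0+c\chi+c'\bar\chi,\qquad h^*=uh_0+\lambda c\bar\chi+\bar\lambda c'\chi.
\]

For the $\C^2$-valued function $h=\frac16(h_0,\sqrt{35}\,\chi)$, all values of
$h$ and $h^*$ are unit vectors. By \eqref{eig}, the real Gram matrix of the
coefficients of $(h(Q(x-y)))$ satisfies (ii), for every $s$.

Suppose that (i) holds for infinitely many $s$. The matrices have the form
$(h_s(Q(x-y)))+\epsilon_sI$ with $|h_s|=1$ and $|\epsilon_s|\le2$. By
\eqref{eig}, a limit point $h$ of the $h_s$ satisfies $\hat h(0)=0$ and
$|h|=|h^*|=1$. In particular $|u|=1/6$. As $|h|^2$ and $|h^*|^2$ are constant on
$\F_7^\times$, the coefficients of $\chi$ in $|h|^2$ and of $\bar\chi$ in
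$|h^*|^2$ vanish:
\[
c\bar u+u\bar c'+c'\bar c=0,\qquad c\bar u+u\bar c'+\bar\lambda^3c'\bar c=0.
\]
Hence $c'\bar c=0$, and then $c=c'=0$ since $u\neq0$. This gives $|h(1)|=1/6$,
a contradiction.
\end{proof}

\section{Imprimitive schemes}\label{sec:5}
Suppose now that the scheme is imprimitive, with $m\geq2$ fibres of size
$r\geq2$, so that $n=mr>4$. Partition all matrices into blocks accordingly.

If the off-diagonal blocks of every $A_j$ are constant, then $\cA$ contains no
complex Hadamard matrix. Indeed, a diagonal block $W_0$ of such a matrix would
satisfy $W_0W_0^*=nI-(n-r)J$. This forces $r(n-r)\leq n$, and so $n=4$.

We may therefore assume that the fibres are the cliques of $A_3$ and that some
block meets both $A_1$ and $A_2$. The matrix $A_1(I+A_3)\in\cA$ is constant on
blocks, so it equals $k(A_1+A_2)$ for some $k$. Put $l=r-k$ and assume
$k\leq l$. Then
\begin{equation}\label{Pimp}
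P=\begin{bmatrix}
1&(m-1)k&(m-1)l&r-1\\
1&\theta&-\theta&-1\\
1&-k&-l&r-1\\
1&\tau&-\tau&-1
\end{bmatrix}.
\end{equation}
The multiplicities of the rows containing $\theta$ and $\tau$ satisfy
$m_\theta+m_\tau=m(r-1)$ and $m_\theta\theta+m_\tau\tau=0$. Put
$\delta=\theta+\tau$. The diagonal blocks of $A_1A_2$ and the trace of $A_1^2$
give
\[
p=\frac{(m-1)kl}{r-1}=-\theta\tau.
\]
Thus $A_1^2-\delta A_1-pI$ is constant on blocks, and its off-diagonal blocks
give
\begin{equation}\label{int}
\delta=p_{11}^1-p_{11}^2,\qquad rp_{11}^2=k\bigl(k(m-2)-\delta\bigr).
\end{equation}
If $\delta\neq0$, then $\theta$ is rational, so $\delta^2+4p$ is a square.
If $k=1$ and $\delta=m-2$, then $p_{11}^2=p_{11}^3=0$, and the scheme is the
direct product $K_m\times K_r$ of two 1-class schemes.

For $W=\sum_jw_jA_j$ with all $|w_j|=1$, set
\[
a=w_0-w_3,\quad b=w_1-w_2,\quad c=w_0+(r-1)w_3,\quad d=kw_1+lw_2.
\]
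The eigenvalues of $W$ are $a+\theta b$, $a+\tau b$, $c-d$ and $c+(m-1)d$.
Hence $W$ is a complex Hadamard matrix if and only if
\begin{align}
|a|^2+p|b|^2&=n,& 2\re(a\bar b)+\delta|b|^2&=0,\label{H1}\\
|c|^2+(m-1)|d|^2&=n,& 2\re(c\bar d)+(m-2)|d|^2&=0.\label{H2}
\end{align}

\begin{thm}\label{thm:imp}
The Bose--Mesner algebra of an imprimitive symmetric $3$-class scheme on $n>4$
points contains a complex Hadamard matrix if and only if the first eigenmatrix
can be written as \eqref{Pimp} so that one of the following holds:
\begin{enumerate}
\item[(a)] $m=r$ and $l-k=\delta\in\{0,1,2\}$;
\item[(b)] $m=r+2$, $l-k=1$ and $\delta=0$;
\item[(c)] $m=r-2$, $l-k=1$ and $\delta=2$;
\item[(d)] the scheme is $K_2\times K_3$, $K_2\times K_4$ or $K_3\times K_4$.
\end{enumerate}
The complex Hadamard matrices with $w_1,w_2,w_3$ distinct are as follows.
In {\rm(a)}, they are characterized by $|w_j|=1$ and $w_0=kw_1+lw_2+w_3$.
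In {\rm(b)}, the eigenmatrix is \eqref{PIM} with $q=r+1$, and up to scalars they
are the complex Hadamard matrices in cases {\rm(v)} and {\rm(vi)} of
\cite[Theorem~2]{IM}. In {\rm(c)}, there are none. In {\rm(d)}, they are
Kronecker products of complex Hadamard matrices spanned by $I$ and $J$.
\end{thm}
\begin{proof}
Let $W\in\cA$ be a complex Hadamard matrix. Put $s=m-r$, $e=l-k$ and
$y=|d|^2$. We have $|c|^2=r^2-(r-1)|a|^2$ and $y=r^2-kl|b|^2$, and $b\neq0$
since $|a|^2\le4<n$. Using \eqref{H1}, \eqref{H2} and the Cauchy--Schwarz
inequality, we obtain
\begin{equation}\label{ineq}
\begin{gathered}
e^2\leq y\leq\frac{4r}{m},\qquad (m-1)y=rs+(r-1)|a|^2,\\
\delta^2|b|^2\leq4|a|^2\leq16.
\end{gathered}
\end{equation}
In particular $-4(r-1)\leq rs<4r$, so $|s|\leq3$.

First assume $m=2$. Then $p_{11}^1=p_{11}^2=0$, so $\delta=0$. As $r\le5$ and
$p$ is an integer, $k=1$. If $r=5$, then \eqref{ineq} gives $9\le y\leq1$.
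Hence we are in case (d).

Next assume $r=2$, so that $3\le m\leq5$ and $p=m-1$. Interchanging $A_1$ and
$A_2$ if necessary, we may take $\delta\geq0$. By \eqref{int},
$\delta\equiv m\pmod2$. Since $\delta=0$ or $\delta^2+4p$ is a square, either
$\delta=m-2$ or $(m,\delta)=(4,0)$. In the latter case $A_1$ would be a cubic
graph with each edge in exactly one triangle, which is impossible. If $m=5$,
then $|b|^2=4-y\geq12/5$, which excludes $\delta=3$. Hence we are in case (d).

From now on let $m,r\geq3$. Then $|b|^2\geq4(r^2-4r/3)/r^2\geq20/9$, so
$|\delta|\leq2$.

Suppose $e\geq2$. Then $s\leq0$ by \eqref{ineq}, and $e\geq3$ would give
$9m\leq4r\le4(m+3)$. So $e=2$ and $r\geq4$. Now
\[
4(m-1)\leq(m-1)y\leq rs+4(r-1)
\]
gives $s(r-4)\geq0$. Thus $m=r$ or $(m,r)=(3,4)$, and equality holds
throughout. This means
\begin{equation}\label{anti}
w_2=-w_1,\qquad w_3=-w_0.
\end{equation}
The second equations of \eqref{H1} and \eqref{H2} then give
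$\delta=2(m-2)/(r-2)$. So we have (a) or $K_3\times K_4$.

Suppose $e=0$. As $p=(m-1)k^2/(2k-1)$ is an integer, $r-1$ divides $s$. Hence
$s=0$ or $(m,r)=(7,4)$. If $s=0$, then $\delta^2+4k^2$ is not a square for
$\delta=\pm1,\pm2$, so $\delta=0$ and we have (a). If $(m,r)=(7,4)$, then
$p=8$, and \eqref{ineq} gives $|a|^2\leq4/7$ and $|\delta|\le1$. But
$\delta=\pm1$ gives $\delta^2+4p=33$, and $\delta=0$ gives $m_\theta=21/2$.

Suppose $e=1$, so that $r=2k+1$ and $p=(m-1)(k+1)/2$. By \eqref{int}, $r$
divides $u=s-2+2\delta$, and $-9\leq u\leq5$. If $u=0$, we have (a), (b) or
(c). Let $u\neq0$, so that $r\in\{3,5,7,9\}$. If $r=5$ or $9$, then $m$ is odd
because $p$ is an integer, and so $2r$ divides $u$, which is impossible.
If $r=7$, then $(m,\delta)=(4,-1)$ or $(6,-2)$. The former gives
$m_\theta=72/5$, and the latter gives $\delta^2+4p=44$. If $r=3$, then
\[
(m,\delta)=(3,-2),\ (4,-1),\ (4,2),\ (6,-2)\text{ or }(6,1),
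\]
with $\delta^2+4p=12,13,16,24,21$, respectively. Only $(4,2)$ survives, and it
gives $K_4\times K_3$. This proves that the list is complete.

It remains to prove existence in each case and to find the matrices.

In case (a), $\theta=l$ and $\tau=-k$. With $\sigma=w_0-kw_1-lw_2-w_3$, the
eigenvalues of $W$ are $\sigma+rw_j$ $(j=1,2,3)$ and $rw_0-(r-1)\sigma$. So
$\sigma=0$ gives a complex Hadamard matrix, and $\sigma=0$ has a solution with
all $|w_j|=1$ since $l\leq k+2$. If $W$ is a complex Hadamard matrix with
$\sigma\neq0$, then $w_1,w_2,w_3$ lie on the two distinct circles $|w|=1$ and
$|w+\sigma/r|=1$, so two of them are equal.

Case (b) follows from \cite[Corollary~1]{IM}.

In case (c), we have $k\geq2$, $n=4k^2-1$, $p=k^2-1$ and $\theta=k+1$, and
\begin{equation}\label{diff}
(c-d)-(a+\theta b)=r(w_3-w_1).
\end{equation}
If $w_0=w_2=1$ and $w_1=w_3=w$ with $w+w^{-1}=-2+k^{-2}$, then \eqref{H1}
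holds, and the first equation of \eqref{H2} follows from it. Together with
\eqref{diff}, this shows that $W$ is a complex Hadamard matrix.
Now suppose that $W$ is a complex Hadamard matrix with $w_1\neq w_3$.
After scaling, we may write
\[
w_1=e^{i\phi},\quad w_3=e^{-i\phi},\quad
w_0=-e^{i(2\xi-\phi)},\quad w_2=-e^{i(2\eta+\phi)},
\]
with $|\xi|,|\eta|\leq\pi/2$. Put $\epsilon=2\phi+\eta-\xi$. Then \eqref{H1}
reads
\[
\sin^2\xi+(k^2-1)\sin^2\eta=\tfrac14,\qquad\cos\xi\cos\epsilon=\cos\eta.
\]
Hence $|\xi|\leq|\eta|$ and $0<|\eta|<0.3$. Replacing $W$ by $\pm W$ or
$\pm\overline W$, we may assume $\eta>0$ and $|\epsilon|\leq\eta$. The numbers
$c-d$ and $a+\theta b$ have equal absolute values, and their difference
\eqref{diff} is nonzero and purely imaginary. So their sum is real, that is,
\[
(k+1)\sin(\phi+2\eta)-(k-1)\sin\phi-\sin(2\xi-\phi)=0.
\]
Since $\phi=(\xi-\eta+\epsilon)/2$, the three angles here have absolute value
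at most $5\eta/2$. In particular $\sin(\phi+2\eta)>\sin\phi$, so the left-hand
side is at least its value for $k=2$. Using $|\sin t-t|\leq|t|^3/6$, we see that
this value is at least
\[
\frac{9\eta-\xi+3\epsilon}{2}-\frac56\Bigl(\frac{5\eta}{2}\Bigr)^3
\geq\frac{5\eta}{2}-14\eta^3>0.
\]
This is a contradiction.

In case (d), existence is clear, since the span of $I$ and $J$ contains a
complex Hadamard matrix in orders $2$, $3$ and $4$. Take $m<r$ and $k=1$. We
must show that $w_3/w_0=w_2/w_1$. For $K_3\times K_4$, this follows from
\eqref{anti}. For $m=2$, we have $p=1$, so $a\neq0$, and $a\bar b$ and
$c\bar d$ are purely imaginary. Thus $c/a$ and $d/b$ are linearly dependent over
$\R$. Both have real part $1-r/2\neq0$, so they are equal, which gives
$w_3/w_0=w_2/w_1$.
\end{proof}

\begin{rem}
Each of the families (a)--(c) occurs infinitely often. For (a), merge the
parallel classes of an affine plane of order $r$ into groups of sizes $k$, $l$
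and $1$. For (b), see \cite[Section~4]{IM}. For (c), we modify the construction
of Hadamard matrices with blocks of rank one in \cite{GS}.

Let $q=2^t$ with $t\geq3$ odd, and let $\psi(x)=(-1)^{\Tr x}$ on $\F_q$. Let
$\pi_i$ be the permutation of $\F_q$ that interchanges $0$ and $i$. Put
$\epsilon_{ij}=-1$ if $i,j$ are distinct and nonzero, and $\epsilon_{ij}=1$
otherwise. Then
\[
H_{(i,a),(j,b)}=\epsilon_{ij}\,\psi\bigl(a\pi_i(j)+b\pi_j(i)\bigr)
\]
is a symmetric Hadamard matrix of order $q^2$ with all diagonal entries $1$.
Let $o=(0,0)$, and join $x,y\ne o$ when $H_{ox}H_{oy}H_{xy}=-1$. This gives a
strongly regular graph with parameters $(q^2-1,q^2/2,q^2/4,q^2/4)$. For
$u\neq0$, substitution shows that
\[
\{(0,u)\}\cup\{(i,u^2i),\,(i,u^2i+u)\mid \Tr(ui)=1\}
\]
is a clique, of size $q+1$. These cliques partition the vertices. Indeed,
$\Tr1=1$, so as $z=ui$ runs over the elements of trace $1$, the elements $z^2$
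and $z^2+z$ cover $\F_q$ exactly once. The cliques meet the Hoffman bound, so by
\cite{HT} they split the graph into two classes of a 3-class scheme. This scheme
has $m=q-1$, $r=q+1$, $k=q/2$ and $\delta=2$.
\end{rem}

\end{document}
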